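# Universality of the longest delay times in multichannel disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reflection by a semi-infinite disordered wire with $N$ channels and derive, for every $k\le N$, the joint tail of the $k$ largest proper delay times. Neither weak disorder nor isotropy is assumed. The $k$-th largest time exceeds $t$ with probability asymptotic to $C_k\,t^{-k-\beta k(k-1)/2}$, where $\beta=1,2$ is the Dyson index. On this event the inverse times follow the hard-edge law of the Laguerre ensemble. The amplitude $C_k$ factorizes into $k$ single-resonance constants and does not depend on the contact. The result applies to the Anderson model on a strip with bounded disorder of any strength.

## 1 Introduction

The time spent by a wave in a scattering region is described by the Wigner–Smith matrix $-iS^\dagger\partial_ES$, whose eigenvalues $\tau_1\ge\dots\ge\tau_N$ are the proper delay times. For one channel and weak disorder, Comtet and Texier [1], following [2,3], represented the delay as an exponential functional of Brownian motion. They found the same distribution in two models, supporting the conjecture that it is universal, and asked for an extension to several channels. Universality at weak disorder was developed in [4], where the full distribution was also shown to lose its universal form at low energy. The $\tau^{-2}$ tail is more robust and is explained by a resonance argument [4–6]. See [7] for recent work on one channel.

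For a semi-infinite wire with $N$ channels, Beenakker and Brouwer [8] found that the rates $\Gamma_a=1/\tau_a$, in suitable units, have the Laguerre density

$$P(\Gamma)\propto\prod_{a<b}|\Gamma_a-\Gamma_b|^\beta\prod_ae^{-\Gamma_a}.\tag{1}$$

Grabsch and Texier [9] recovered (1) from a matrix Dufresne identity, due in the real case to Rider and Valkó [10]. These derivations assume weak disorder and statistically equivalent channels. Exact results for the admittance of the white-noise wire appear in [11], and strongly disordered samples were studied numerically in [12]. In probability theory, the theorems of Kesten [13] and Goldie [14] have been extended to the largest eigenvalue of orthogonally invariant matrix perpetuities [15]. To our knowledge, the tails of $\tau_2,\tau_3,\dots$ have been obtained only in exactly solvable cases.

In this paper we prove that the behaviour of (1) at small $\Gamma$ survives without either assumption. For each $k$, the $k$ smallest rates have the limiting density $\prod|\Gamma_a-\Gamma_b|^\beta$, up to a constant which we identify. The main new content is the case $k\ge2$. The mechanism is that $k$ long delays are produced by $k$ resonances at widely separated depths, each associated with a different Lyapunov exponent. The repulsion between their rates comes from an invariant measure of the group of transfer matrices.

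Two ingredients are borrowed. One is Goldie's implicit renewal method, which is known to extend to Markov coefficients [16] and to triangular recursions [17]. The other is the Weyl symmetry of spherical functions. A special case is the symmetry of generalized Lyapunov exponents in [18], and the same symmetry constrains multifractal exponents in [19].

## 2 The model with independent scatterers

Let $\mathbb F=\mathbb R$ for $\beta=1$ and $\mathbb F=\mathbb C$ for $\beta=2$. Transfer matrices act on $\mathbb F^{2N}$ and belong to

$$G=\{g:\ g^\dagger Jg=J,\ \det g=1\},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

This group is $Sp(2N,\mathbb R)$ or $SU(N,N)$. We write $K$ for its subgroup of unitary matrices.

The wire is a sequence of independent, identically distributed cells $(T_n,D_n)$, $n\ge1$. A solution at the given energy obeys $u_n=T_nu_{n-1}$, and $u_{n-1}^\dagger D_nu_{n-1}$ is the intensity stored in cell $n$. The matrices $T_n$ and $D_n$ may be dependent. We assume:

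- **(C1)** $C^{-1}\le D_n\le C$ for a constant $C$.
- **(C2)** $T_n$ has a continuous, compactly supported density on $G$, which is positive on $K$.

Section 6 verifies these conditions for the Anderson model. The total stored intensity is

$$\mathcal Q(u_0)=\sum_{n\ge0}u_n^\dagger D_{n+1}u_n .$$

We shall see that the solutions with $\mathcal Q<\infty$, which are the scattering states, form an $N$-dimensional space $\Lambda$. The lead and contact are described by a fixed $g_0\in G$ such that $|g_0u_0|^2$ is the incoming flux. We define $\tau_1\ge\dots\ge\tau_N$ as the eigenvalues of $\mathcal Q$ on $\Lambda$ relative to this flux. For a sample closed by a wall, this dwell-time matrix equals $-iS^\dagger\partial_ES$ up to a bounded boundary term [9,20]. Such a term has no effect on the limits below.

The positive Lyapunov exponents are distinct, $\gamma_1>\dots>\gamma_N>0$. Let $\Lambda^i$ be the $i$-dimensional space of solutions decaying at rate at least $\gamma_i$, and put

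$$r_i=1+\beta(N-i),\qquad d_k=\sum_{i>N-k}r_i=k+\tfrac\beta2k(k-1).$$

**Theorem.** *Assume (C1) and (C2). The limits*

$$c_i=\lim_{t\to\infty}t^{r_i}\,\mathbb P\Big(\max_{u\in\Lambda^i,\,|u|=1}\mathcal Q(u)>t\Big)\tag{2}$$

*exist and lie in $(0,\infty)$. Let $1\le k\le N$ and $A_k=\prod_{i>N-k}r_ic_i$. For every contact $g_0$, and every bounded continuous $\varphi$ that vanishes when its last argument is small,*

$$\lim_{t\to\infty}t^{d_k}\,\mathbb E\,\varphi\Big(\frac{\tau_1}t,\dots,\frac{\tau_k}t\Big)=A_k\int_{0<\Gamma_1<\dots<\Gamma_k}\varphi\Big(\frac1{\Gamma_1},\dots,\frac1{\Gamma_k}\Big)\prod_{a<b}(\Gamma_b-\Gamma_a)^\beta\,d\Gamma.\tag{3}$$

In particular,

$$\mathbb P(\tau_k>t)\sim C_k\,t^{-d_k},\qquad C_k=\frac{A_k}{k!}\int_{[0,1]^k}\prod_{a<b}|\Gamma_a-\Gamma_b|^\beta\,d\Gamma ,$$

where the last factor is a Selberg integral. Thus $\mathbb E\tau_k^s$, $s>0$, is finite exactly when $s<d_k$. Conditionally on $\tau_k>t$, the vector $(t/\tau_1,\dots,t/\tau_k)$ converges to the Jacobi ensemble with flat weight on $[0,1]$, a law which depends only on $k$ and $\beta$.

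Sections 3–5 prove the theorem. We take $g_0=1$ until the end of Section 5. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

## 3 A representation of $\mathcal Q$ as an exponential functional of a Markov walk

### 3.1 The flag of decaying solutions

A flag is a chain $x=(x^1\subset\dots\subset x^N)$ of subspaces, with $\dim x^i=i$, on which $u^\dagger Ju'$ vanishes. Let $dx$ be the $K$-invariant probability measure on flags. Choose measurably an orthonormal basis of $x^N$ adapted to each flag. In these bases the map $g:x^N\to gx^N$ has an upper triangular matrix $B(g,x)$. Set $\sigma_i(g,x)=\log|B_{ii}|^2$.

We use three standard consequences of the Iwasawa decomposition [21]. The vector $r=(r_i)$ is the half-sum of the positive restricted roots of $G$.

- **(F1)** The flags with given $x^1,\dots,x^p$ form a fibre. It is the flag manifold of the $2(N-p)$-dimensional space $(x^p)^\perp/x^p$, where $\perp$ refers to $J$. An element $g$ maps fibres to fibres, with Jacobian $\exp(-\sum_{i>p}r_i\sigma_i)$ for their uniform measures.
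- **(F2)** The spherical function $\int e^{-s\cdot\sigma(g,x)}dx$ is invariant under permutations and sign changes of the coordinates of $r-2s$.
- **(F3)** Under (C2), for a given flag $y$, the pair $x=T^{-1}y$, $\sigma=\sigma(T,x)$ has a jointly continuous density $\rho(y;x,\sigma)$. It vanishes for large $|\sigma|$ and is bounded below for $|\sigma|\le\delta$.

By (F3), the chain $X_{n-1}=T_n^{-1}X_n$, which runs towards the lead, has a unique invariant law $\nu$. Its density is bounded above and below. We take the stationary chain, in which everything from $X_n$ onwards is independent of the first $n$ cells. Write

$$B_n=B(T_n,X_{n-1}),\qquad B_{m,n}=B_n\cdots B_{m+1},$$
$$\sigma(n)=\sigma(T_n,X_{n-1}),\qquad S(n)=\sum_{m\le n}\sigma(m).$$

The matrices $B_n^{\pm1}$ are bounded. The form $\mathcal Q$ on $X_0^N$ has matrix $Q=Q_0$, where

$$Q_m=\sum_{n\ge m}B_{m,n}^\dagger D'_{n+1}B_{m,n}\tag{4}$$

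and $D'_{n+1}$ is the restriction of $D_{n+1}$ to $X_n^N$.

Let $\nu^{(p)}$ be the law under which $x^1,\dots,x^p$ are distributed as under $\nu$ and the flag is uniform on its fibre. For a given $n$, let $\mathbb P^{(p)}$ be obtained by giving $X_n$ the law $\nu^{(p)}$ and weighting by $\exp\sum_{i>p}r_iS_i(n)$. The weight cancels the Jacobian in (F1), which gives the following rule.

**(R)** *$\mathbb P^{(p)}$ is a probability measure. Under it, the first $n$ cells and the subspaces $X^1,\dots,X^p$ have their original joint law. Given these, $X_0$ is uniform on its fibre.*

### 3.2 The generalized Lyapunov exponent

For $s\in\mathbb R^N$, the kernel $\int\rho(y;x,\sigma)e^{s\cdot\sigma}d\sigma$ is continuous and positive. Its leading eigenvalue $e^{\kappa(s)}$ is therefore simple and analytic in $s$, with a positive continuous eigenfunction. Hence $\mathbb E[e^{s\cdot S(n)}\mid X_n]$ is within constant factors of $e^{n\kappa(s)}$. For any law of $X_n$, and any bounded deterministic sequence $s(m)$ with a bounded number of changes, it follows that

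$$\mathbb E\exp\sum_{m\le n}s(m)\cdot\sigma(m)\le C\exp\sum_{m\le n}\kappa(s(m)).\tag{5}$$

The function $\kappa$ is convex, and by (F3) it tends to $+\infty$ in all directions. Being analytic, it is strictly convex.

Now take $X_n$ uniform. Then $\mathbb Ee^{s\cdot S(n)}$ is the mean of the spherical function at $(T_n\cdots T_1)^{-1}$. So $\kappa$ has the symmetries (F2), and in particular it is invariant under each reflection $s_i\mapsto r_i-s_i$. Since $\kappa(0)=0$, we obtain on the box $\mathcal B=\prod_i[0,r_i]$:

$$\kappa=0\ \text{at the vertices of }\mathcal B,\qquad\kappa<0\ \text{elsewhere in }\mathcal B.\tag{6}$$

Define $2\gamma_i=-\partial_i\kappa(0)$. By symmetry $\kappa$ vanishes at $r_ie_i$ and at $\frac\beta2(e_i-e_{i+1})$, so strict convexity gives $\gamma_1>\dots>\gamma_N>0$. At a vertex $s$ the reflections give

$$\partial_i\kappa(s)=2\gamma_i\ \text{ if }s_i=r_i,\qquad\partial_i\kappa(s)=-2\gamma_i\ \text{ if }s_i=0.\tag{7}$$

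Chebyshev's inequality and (5) show that $S_i(n)/n\to-2\gamma_i$ almost surely.

### 3.3 Expansion over histories

A *history in* $[m]=\{1,\dots,m\}$ is a sequence $I(1),I(2),\dots$ of subsets of $[m]$ with three properties:

- it is nonempty exactly up to a finite length $\ell$;
- it changes at most $N^2$ times;
- the times at which $m\in I(n)$ form an initial interval, possibly empty.

A *path* is a history consisting of one nonincreasing index. The number of histories of length $\ell$ is polynomial in $\ell$. The weight of a history is $w(I)=\sum_n\sum_{i\in I(n)}\sigma_i(n)$. We claim that

$$\operatorname{tr}\wedge^j\big(Q|_{X_0^m}\big)\le C\sup_I\,(1+\ell)^Ce^{w(I)},\tag{8}$$

where $I$ ranges over histories in $[m]$, and over paths when $j=1$.

To see this, use $Q\le C\sum_nB_{0,n}^\dagger B_{0,n}$ and the Cauchy–Binet formula. They bound the left side by the sum of the squared $j\times j$ minors of the stacked matrices $B_{0,n}$, with columns in $[m]$. A minor with rows taken at times $n_1\le\dots\le n_j$ is computed by propagating a $j$-vector to $n_1$, contracting one index, propagating to $n_2$, and so on.

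Expand this in basis multivectors. By triangularity, indices can only be lowered or removed. Their sum decreases at each change, so there are at most $N^2$ changes. A step without change contributes $\prod_{i\in I(n)}(B_n)_{ii}$, and any other step contributes at most a constant times the modulus of this product. Counting the terms gives (8). The same expansion applies to a part of the sum (4), with the lengths restricted accordingly.

For $0<s<r_i$ and $j\le i$, (6) gives $\kappa(se_j)<0$. Summing (5) over paths, we obtain

$$\mathbb E\,\big\|Q|_{X_0^i}\big\|^s<\infty\qquad(0<s<r_i).\tag{9}$$

Thus $X_0^N\subset\Lambda$. The conserved form $u_n^\dagger Ju_n'$ vanishes on $\Lambda$, so $\dim\Lambda\le N$ and $\Lambda=X_0^N$. The path expansion also shows that a solution in $X_0^i\setminus X_0^{i-1}$ decays at rate exactly $\gamma_i$. Hence $X_0^i=\Lambda^i$.

## 4 The tail produced by one resonance

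Fix $i$ and put $r=r_i$, $Z_n=(Q_n)_{ii}$. In Lemma 1, flags are truncated after their $i$-th subspace, and $\pi$ is the corresponding projection of $\nu^{(i-1)}$.

**Lemma 1.** *There is $c_i\in(0,\infty)$ such that $u^r\,\mathbb P(Z_0>u,\ X_0\in\cdot)\to c_i\pi$ weakly as $u\to\infty$. Moreover $\mathbb P(Z_0>u)\le Cu^{-r}$ for all $u>0$, and (2) holds.*

*Proof.* Let $Y=\|Q_1|_{X_1^{i-1}}\|$ and $Z'=e^{\sigma_i(1)}Z_1$. Triangularity and (4) give

$$|\sqrt{Z_0}-\sqrt{Z'}|\le C(1+\sqrt Y).$$

By (9), $Z_0$ and $Z'$ have all moments below $r$, and $Y$ has all moments below $r+\beta$. Hölder's inequality then yields

$$\mathbb E|Z_0^r-Z'^r|\le C\,\mathbb E\big[(1+\sqrt Y)(\sqrt{Z_0}+\sqrt{Z'})^{2r-1}\big]<\infty.\tag{10}$$

Let $\mathcal P(y;dx,d\sigma_i)$ be the one-step kernel weighted by $e^{r\sigma_i}$. By (R), $\pi\mathcal P=\pi$. Let $h>0$ be the right eigenfunction, normalized by $\pi(h)=1$. The $h$-transform of $\mathcal P$ is a Markov random walk with bounded increments. Its drift is $2\gamma_i>0$ by (7). By (F3) its driving chain satisfies Doeblin's condition and the walk is nonarithmetic.

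For such a walk, the Markov renewal theorem [22] states that, for almost every $y$, continuous $\phi$ and compactly supported continuous $\psi$,

$$\sum_{n\ge0}\int\mathcal P^n(y;dx,d\sigma)\,\phi(x)\psi(\sigma-v)\ \longrightarrow\ \frac{h(y)\pi(\phi)}{2\gamma_i}\int\psi\qquad(v\to\infty).\tag{11}$$

The left side is bounded uniformly in $y$ and $v$, by the strong Markov property and the exponential estimate (5).

Define

$$F(v,dx)=e^{rv}\,\mathbb P(Z_0>e^v,\ X_0\in dx),$$
$$F_0(v,dx)=F(v,dx)-e^{rv}\,\mathbb P(Z'>e^v,\ X_0\in dx).$$

Independence of the first cell from $(Z_1,X_1)$ gives the renewal equation $F=F_0+F*\mathcal P$. By (10), $\int\|F_0(v,\cdot)\|\,dv<\infty$. After $n$ iterations the remainder has mass $e^{rv}\mathbb P(e^{S_i(n)}Z_n>e^v)$, which tends to zero. Hence $F=\sum_nF_0*\mathcal P^n$.

Dominated convergence and (11) show that the average of $F(v+\cdot,\phi)$ against $\psi$ tends to $c_i\pi(\phi)\int\psi$, where

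$$c_i=\frac1{2\gamma_ir}\,\mathbb E\big[h(X_0)(Z_0^r-Z'^r)\big].$$

For $\phi\ge0$, the function $e^{-rv}F(v,\phi)$ is monotone, so the convergence also holds without averaging. The upper bound on $\mathbb P(Z_0>u)$ follows.

To prove $c_i>0$, consider $W_n=e^{rS_i(n)}\frac{d\pi}{d\nu}(X_n)$. Since $\pi\mathcal P=\pi$, this is a martingale of mean one for the filtration generated by $X_n$ and the first $n$ cells. It tends to zero and $W_{n+1}/W_n$ is bounded. Optional stopping gives $\mathbb P(\sup_nW_n>u)\ge1/(Cu)$ for large $u$. Since $Z_0\ge C^{-1}\sup_ne^{S_i(n)}$, we get $c_i>0$.

Finally, $\|Q|_{X_0^i}\|^{1/2}$ and $\sqrt{Z_0}$ differ by at most $\|Q|_{X_0^{i-1}}\|^{1/2}$, which has a lighter tail by (9). This proves (2). ∎

We also need a version for a finite block. Let $R$ be the sum of the first $n$ terms of $Z_0$ in (4). It depends only on the first $n$ cells and on $X_n^1,\dots,X_n^i$.

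**Lemma 2.** *Let $u,n\to\infty$ with $2\gamma_in\ge(1+\eta)\log u$, for a fixed $\eta>0$. Then*

$$u^{r}\,\mathbb P^{(i)}(R>u,\ X_0\in\cdot)\to c_i\nu^{(i-1)}\quad\text{weakly}.$$

*For $j>i$ and $\varepsilon>0$, one also has $u^{r}\,\mathbb P^{(i)}\big(R>u,\ |S_j(n)-2\gamma_jn|>\varepsilon n\big)\to0$.*

*Proof.* For small $\theta>0$ and all $j\le i$, (6) and (7) give $\kappa((r-\theta)e_j)\le-2\gamma_i\theta+C\theta^2$. The remainder $Z_0-R$ involves only paths of length at least $n$. Fixing $\theta$ small, we obtain from (5)

$$\mathbb E(Z_0-R)^{r-\theta}\le Cu^{-\theta(1+\eta/2)}.$$

Hence $\mathbb P(Z_0-R>u^{1-\delta})=o(u^{-r})$ for small $\delta$. The first assertion follows from Lemma 1 and (R).

For the second, bound $u^r\mathbf 1_{R>u}$ by $Cn^C\sum_Ie^{rw(I)}$, the sum being over paths in $[i]$ of length at most $n$. Together with the weight of $\mathbb P^{(i)}$, each path defines a sequence $s(m)\in\mathcal B$ with $s_j(m)=r_j$. These vectors belong to a fixed finite set. By (6) and (7) they satisfy $\kappa(s+\theta e_j)\le2\gamma_j\theta+C\theta^2$ for small $\theta$ of either sign. Chebyshev's inequality and (5) give the bound $Cn^Ce^{-\delta n}$. ∎

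## 5 The $k$ longest delay times

### 5.1 The positions of the resonances

Put $p=N-k$ and $\lambda=\log t$. Set $n_i=\lambda/2\gamma_i$ for $i>p$ and $n_i=0$ for $i\le p$. Define

$$f_i(n)=2\gamma_i\big(2\min(n,n_i)-n\big).$$

For $i>p$, this profile rises to the height $\lambda$ at depth $n_i$ and then falls. Let $\mathcal G_\varepsilon$ be the event

$$|S_i(n)-f_i(n)|\le\varepsilon(\lambda+n)\quad\text{for all }i\text{ and }n.$$

Let $\mathcal E$ be the event that there are histories $I_j$ in $[p+j]$, $j=1,\dots,k$, of maximal length $\ell$, such that

$$w(I_j)\ge j\lambda-C_0\log(\lambda+\ell)\qquad\text{for all }j.\tag{12}$$

Here $C_0$ is a large constant.

Suppose that $\tau_k>z_*t$, for a fixed $z_*>0$. By Cauchy interlacing, $Q|_{X_0^{p+j}}$ has at least $j$ eigenvalues above $z_*t$. So (8) shows that $\mathcal E$ holds.

**Lemma 3.** *For every $C_0$ and $\varepsilon$ there is $\delta>0$ such that $\mathbb P(\mathcal E\setminus\mathcal G_\varepsilon)\le t^{-d_k-\delta}$ for large $t$.*

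*Proof.* Put $a_j=\beta$ for $j<k$ and $a_k=1$. For a given family of histories, define

$$s(n)=\sum_ja_j\mathbf 1_{I_j(n)},\qquad\Sigma=\sum_ns(n)\cdot\sigma(n)=\sum_ja_jw(I_j).$$

These coefficients satisfy

$$\sum_jja_j=d_k,\qquad\sum_{j\ge l}a_j=r_{p+l}.$$

By the first identity, (12) implies $\Sigma\ge d_k\lambda-C\log(\lambda+\ell)$. By the second, $s(n)\in\mathcal B$, and $s_i(n)<r_i$ for $i\le p$.

For $n\le\ell$ we have $\kappa(s(n)/2)\le-\delta$. Applying (5) to $\Sigma/2$ shows that, for $M$ large, all families with $\ell>M\lambda$ together have probability at most $t^{-d_k-1}$.

There remain at most $C\lambda^C$ families. Fix one of them and a small $\eta>0$. Each of the following cases, together with (12), has probability at most $t^{-d_k-\delta}$.

1. The vector $s(n)$ fails to be a vertex for more than $\eta\lambda$ values of $n$. In this case $\mathbb Ee^\Sigma\le Ct^{-\delta}$ by (5) and (6).
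2. Some $w(I_j)$ exceeds $(j+\eta)\lambda$. Here we use $\mathbb Ee^\Sigma\le C$ and Markov's inequality.
3. For some $i$ and $n$, $|S_i(n)-\sum_{m\le n}\partial_i\kappa(s(m))|>\eta(\lambda+n)$. Add $\pm\theta e_i$ to $s(m)$ for $m\le n$ in (5). This gains a factor $e^{C\theta^2n-\theta\eta(\lambda+n)}$, whose sum over $n$ is $O(t^{-\theta\eta})$ for small $\theta$.

Suppose that none of these cases occurs. For $i>p$, let $[1,\ell_i]$ be the interval of times at which $i\in I_{i-p}(n)$. For $i\le p$, put $\ell_i=0$.

At a time when $s(n)$ is a vertex, an index belongs either to all the histories that can contain it or to none, and indices $i\le p$ belong to none. At such times, therefore,

$$I_j(n)=\{i:\ p<i\le p+j,\ n\le\ell_i\}.$$

By (7) and the exclusion of cases 1 and 3,

$$S_i(n)=2\gamma_i\big(2\min(n,\ell_i)-n\big)+O(\eta(\lambda+n)),$$
$$w(I_j)=\sum_{p<i\le p+j}2\gamma_i\ell_i+O(\eta\lambda),$$

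with constants independent of $\eta$. By (12) and the exclusion of case 2, $w(I_j)=j\lambda+O(\eta\lambda)$ for every $j$. Thus $\ell_i=n_i+O(\eta\lambda)$, and $\mathcal G_\varepsilon$ holds if $\eta$ is small enough. ∎

### 5.2 Decoupling of the resonances

Set $n_{N+1}=2n_N$ and cut the wire at

$$L_i=\lfloor(n_{i-1}+n_i)/2\rfloor,\qquad p<i\le N+1.$$

The $i$-th block consists of the cells $L_i+2,\dots,L_{i+1}$ and contains the depth $n_i$. The cell $L_i+1$ is kept as a buffer. Let $R_i$ be the variable $R$ of Lemma 2, for the index $i$, computed in this block. Put

$$q_i=e^{S_i(L_i+1)}R_i.$$

Write $L=L_{p+1}$. Let $B'=\Delta U$ be the lower right $k\times k$ corner of $B_{0,L}$, with $\Delta$ diagonal and $U$ upper unitriangular. Our approximation to the large part of $Q$ is

$$\widehat Q=U^\dagger\operatorname{diag}(q_{p+1},\dots,q_N)\,U.$$

**Lemma 4.** *There are $\varepsilon,\delta>0$ such that $\|Q-0_p\oplus\widehat Q\|\le t^{1-\delta}$ on $\mathcal G_\varepsilon$, for large $t$.*

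*Proof.* We write $\lesssim$ for a bound up to a factor $Ce^{C\varepsilon(\lambda+n)}$, where $n$ is the depth considered. The power savings below come from the gaps between the $\gamma_i$, and $\varepsilon$ is chosen small compared with them.

For each $i$, define a solution $\xi^i(n)=B_{0,n}\xi^i(0)$ by the conditions

$$\xi^i_j\equiv0\quad(j>i),\qquad\xi^i_i(0)=1,\qquad\xi^i_j(\lfloor n_j\rfloor)=0\quad(j<i).$$

The triangular system determines its components in decreasing order of $j$. We claim that

$$|\xi^i(n)|\lesssim e^{f_i(n)/2}.\tag{13}$$

This is clear for the $i$-th component. Assume it for the components after $j$. Variation of constants bounds $|\xi^i_j(n)|$ by a sum, over $m$ between $n_j$ and $n$, of terms

$$\lesssim e^{(f_j(n)-f_j(m))/2}e^{f_i(m)/2}\le e^{f_i(n)/2}e^{-(\gamma_j-\gamma_i)|n-m|}.$$

Since $\gamma_j>\gamma_i$, the claim follows.

The profiles with $i>p$ peak at depths separated by multiples of $\lambda$, and the others are nonpositive. By (13), all entries of the Gram matrix $\mathcal Q(\xi^i,\xi^j)$ are therefore $O(t^{1-\delta})$, except the diagonal ones with $i>p$. These are $\lesssim t$, and the contribution to them from outside the $i$-th block is $O(t^{1-\delta})$.

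Inside that block,

$$\xi^i(n)=\xi^i_i(L_i+1)\,B_{L_i+1,n}e_i+B_{L_i+1,n}\zeta,$$

where $\zeta$ is supported on the indices $j<i$ and $|\zeta|\lesssim e^{f_i(L_i)/2}$. The first term stores exactly the intensity $q_i$. All profiles with $j<i$ decrease beyond $L_i$, so the path expansion bounds the second term by $O(t^{1/2-\delta})$. Hence $\mathcal Q(\xi^i)=q_i+O(t^{1-\delta})$.

The matrix with columns $\xi^i(0)$ has the form $1_p\oplus\Xi$, where $\Xi$ is unitriangular with entries $\lesssim1$. For $p<j<i$, (13) gives

$$|(U\Xi)_{ji}|=\frac{|\xi^i_j(L)|}{|\Delta_{jj}|}\lesssim e^{-(\gamma_j-\gamma_i)L}.$$

So $\Xi^{-1}=U+O(t^{-\delta})$. Changing basis in the Gram matrix proves the lemma. ∎

The exceptional set is also negligible for $\widehat Q$. Testing $\widehat Q$ on $U^{-1}e_i$ shows that

$$\lambda_{\min}(\widehat Q)\le\min_iq_i.\tag{14}$$

If $q_i>z_*t$, there is a path of weight at least $\lambda-O(\log\lambda)$ which stays at $i$ until $L_i+1$ and ends before $L_{i+1}$. These paths never meet, because a path can leave its index only after all lower paths have ended. The union of the first $j$ of them is thus a history $I_j$ satisfying (12). So $\lambda_{\min}(\widehat Q)>z_*t$ implies $\mathcal E$.

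### 5.3 The joint tail of the resonance intensities

For $j\ge i>p$, the variable $e^{-S_j(L_i)}q_j$ depends only on the part of the wire beyond $L_i$. Define $H_i$ by

$$\mathbb P\big(X_{L_i}\in dx,\ e^{-S_j(L_i)}q_j>u_j\ \text{for all }j\ge i\big)=H_i(x;u)\prod_{j\ge i}u_j^{-r_j}\ \nu^{(i-1)}(dx),$$

and set $H_{N+1}=1$.

**Lemma 5.** *The functions $H_i$ are bounded uniformly in $x$, $u$ and large $t$. If $\log u_j=\lambda-2\gamma_jL_i+o(\lambda)$ for all $j\ge i$, then $H_i(x;u)\to\prod_{j\ge i}c_j$ uniformly in $x$.*

*Proof.* We argue by descending induction on $i$. Let $\sigma$ be the increment of $S$ in the buffer cell and $\bar S$ its increment in the $i$-th block. Conditioning on $X_{L_{i+1}}$ gives the exact identity

$$H_i(x;u)\,\frac{d\nu^{(i-1)}}{dx}=\int d\sigma\int\mu_\sigma(dy)\,\rho(y;x,\sigma)\,e^{\sum_{j\ge i}r_j\sigma_j}.\tag{15}$$

Here, with $v=u_ie^{-\sigma_i}$ and $u'_j=u_je^{-\sigma_j-\bar S_j}$,

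$$\mu_\sigma(dy)=v^{r_i}\,\mathbb E^{(i)}\big[H_{i+1}(X_{L_{i+1}};u');\ R_i>v,\ X_{L_i+1}\in dy\big],$$

where $\mathbb E^{(i)}$ is the expectation for $\mathbb P^{(i)}$ in the block.

The mass of $\mu_\sigma$ is bounded, by the induction hypothesis, (R) and Lemma 1. Thus $H_i$ is bounded.

In the stated regime, $\log v=2\gamma_i(n_i-L_i)+o(\lambda)$, while $L_{i+1}-n_i$ is of order $\lambda$. So Lemma 2 applies. Its second assertion gives $\log u'_j=\lambda-2\gamma_jL_{i+1}+o(\lambda)$ outside a set of vanishing mass. Its first assertion and the induction hypothesis then give

$$\mu_\sigma\to\Big(\prod_{j\ge i}c_j\Big)\nu^{(i-1)}\quad\text{weakly, for each }\sigma.$$

Since $\rho$ is continuous with compact support, (15) converges uniformly in $x$. By (R), the weighted step in (15) preserves $\nu^{(i-1)}$, which identifies the limit. ∎

### 5.4 The delay times

We first take $\varphi$ bounded, Lipschitz in the logarithms of its arguments, and vanishing when the last argument is below $z_*$. For a positive matrix, $\varphi$ is evaluated on its ordered eigenvalues.

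Lemma 5 and (5) give $\mathbb P(\min_iq_i>z_*t/2)=O(t^{-d_k})$. Together with Lemmas 3 and 4, (14) and Weyl's perturbation inequality, this yields

$$\mathbb E\,\varphi(\tau_1/t,\dots,\tau_k/t)=\mathbb E\,\varphi(\widehat Q/t)+o(t^{-d_k}).$$

Condition on $X_L$ and on the first $L$ cells, which fixes $U$ and $S(L)$. The tail in Lemma 5 produces the law $\nu^{(p)}$ for $X_L$ and the weight $\exp\sum_{j>p}r_jS_j(L)$, that is, the measure $\mathbb P^{(p)}$. Under this measure, (5) and (7) give $S_j(L)=2\gamma_jL+o(\lambda)$ in probability for $j>p$. So the limit in Lemma 5 applies, and the uniform bound controls the complementary event.

The functions $z\mapsto\varphi(U^\dagger\operatorname{diag}(z)U)$ are supported in $[z_*,\infty)^k$ by (14). By the min–max principle they are Lipschitz in $\log z$, uniformly in $U$. Convergence of the orthant tails therefore gives

$$t^{d_k}\,\mathbb E\,\varphi(\widehat Q/t)=A_k\,\mathbb E^{(p)}\!\int\varphi\big(U^\dagger\operatorname{diag}(z)U\big)\prod_{j>p}z_j^{-r_j-1}dz_j+o(1).\tag{16}$$

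Change variables to $\Gamma_j=e^{S_j(L)}/z_j$. The weight of $\mathbb P^{(p)}$ cancels, the matrix becomes $B'^\dagger\operatorname{diag}(1/\Gamma)B'$, and the measure becomes

$$\prod_{j>p}\Gamma_j^{r_j-1}d\Gamma_j=\prod_{p<i<j}\Gamma_i^\beta\ d\Gamma .$$

For fixed $z$ and $i<j$, the ratio $\Gamma_j/\Gamma_i=(z_i/z_j)e^{S_j(L)-S_i(L)}$ tends to zero in $\mathbb P^{(p)}$-probability. We may thus insert the factor $\prod_{i<j}(1-\Gamma_j/\Gamma_i)_+^\beta\le1$ in (16), with an error $o(1)$. The coefficient of $A_k$ becomes

$$\mathbb E\int_{\Gamma_{p+1}>\dots>\Gamma_N>0}\varphi\big(B'^\dagger\operatorname{diag}(1/\Gamma)B'\big)\prod_{i<j}(\Gamma_i-\Gamma_j)^\beta\,d\Gamma,\tag{17}$$

where $X_L$ has law $\nu^{(p)}$ and there is no weight.

This expression can be evaluated exactly. Condition on the cells and on $X_L^1,\dots,X_L^p$. The remaining flag is uniform in $W_L=(X_L^p)^\perp/X_L^p$. Together with the $\Gamma_j$, it specifies the Lagrangian plane $X_L^N/X_L^p$ and a positive form on that plane, whose inverse is a Hermitian matrix $\boldsymbol\Gamma$ with eigenvalues $\Gamma_j$. By the Weyl integration formula, the measure in (17) is a fixed constant times

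$$(\text{uniform measure on Lagrangian planes})\times(\text{Lebesgue measure }d\boldsymbol\Gamma).\tag{18}$$

The measure (18) is invariant under every linear map preserving the form $J$. Indeed, suppose that such a map acts on a plane by the matrix $b$, in orthonormal bases. The tangent space to the manifold of Lagrangian planes consists of the Hermitian forms on the plane, so the Jacobian of the first factor is $|\det b|^{-2-\beta(k-1)}$. The Jacobian of $\boldsymbol\Gamma\mapsto b\boldsymbol\Gamma b^\dagger$ is its reciprocal.

Now $B'^\dagger\operatorname{diag}(1/\Gamma)B'$ is the pullback of the form under the map $W_0\to W_L$ induced by $T_L\cdots T_1$. By invariance, we may replace $B'$ by the identity in (17). This gives the right side of (3). Bounded Lipschitz functions determine weak convergence of finite measures, so (3) holds for all the stated $\varphi$.

It remains to treat a general contact. The delay times are then the eigenvalues of $B_0^\dagger QB_0$, where $B_0=B(g_0^{-1},g_0X_0)$ is triangular, bounded and has a bounded inverse. The estimates above hold with $\widehat Q$ replaced by $B_0'^\dagger\widehat QB_0'$, where $B'_0$ is the lower right corner of $B_0$. In (17), the product $T_L\cdots T_1$ is replaced by $T_L\cdots T_1g_0^{-1}$. This map also preserves (18), so the limit is unchanged. The theorem is proved. ∎

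For $k=2$ the result reads

$$\mathbb P(\tau_2>t)\sim\frac{c_{N-1}c_N}{2+\beta}\,t^{-2-\beta}.$$

As a check, which is not part of the proof, one may compare the amplitude with the isotropic weak-disorder wire for $N=2$. In the units of (1), the smaller rate is exponential with parameter $2$, so $c_2=2$. In the representation of [9], Dufresne's identity makes the intensity of the fastest-decaying solution an inverse gamma variable of shape $1+\beta$, so $c_1=1/(1+\beta)!$. Hence $A_2=2/\beta!$, which is the normalization of (1) on ordered rates.

## 6 The Anderson model

### 6.1 The model

Consider the equation

$$\psi_{n+1}+\psi_{n-1}+V_n\psi_n=E\psi_n,\qquad V_n=V^0+v_n,\qquad\psi_n\in\mathbb F^N,$$

for $n\ge1$, with $V^0$ Hermitian. The $v_n$ are independent and identically distributed in a real subspace $\mathcal V$ of Hermitian matrices over $\mathbb F$. They have a bounded, compactly supported density on $\mathcal V$. We assume:

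- **(A1)** $\mathcal V$ contains the identity, and $V^0$ and $\mathcal V$ generate all Hermitian matrices over $\mathbb F$ under the product $A\circ B=AB+BA$.
- **(A2)** $\|V-E\|<2$ for some $V$ in the support of $V_n$.

Condition (A1) is immediate for the Wegner orbital model, where $\mathcal V$ contains all Hermitian matrices. It also holds for diagonal disorder on any connected cross-section with hopping matrix $V^0$. Products with diagonal matrices isolate the individual bonds, and products of bonds connect any two sites. Real hoppings give $\beta=1$. A flux outside $\pi\mathbb Z$ through some transverse cycle gives $\beta=2$.

Condition (A2) says that all channels propagate for some admissible slice. On the ordinary strip with open transverse boundaries, $\|V^0\|<2$. So (A2) holds at every energy in the support of the site distribution, however wide that support is.

For $n\le0$, take a clean lead with $E-V_n=2\cos\vartheta$, where the Hermitian matrix $\vartheta$ has its spectrum in $(0,\pi)$. Put $u_0=(\psi_1,\psi_0)$. Decomposing a scattering state into plane waves shows that its incoming flux is $\frac12|g_0u_0|^2$, with

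$$g_0=(\sin\vartheta)^{-1/2}\begin{pmatrix}1&-\cos\vartheta\\0&\sin\vartheta\end{pmatrix}\in G.$$

We absorb the factor $2$ in $D_n$.

**Proposition.** *Under (A1) and (A2), cells made of $m$ consecutive slices satisfy (C1) and (C2) for some $m$. The theorem therefore holds for this model.*

### 6.2 Verification of the hypotheses

Condition (C1) holds for $m\ge2$, since two consecutive values of $\psi$ determine the solution and the potential is bounded. We prove (C2) in three steps. The first is a version of the algebraic argument of Goldsheid and Margulis [23]. For the second, compare [24].

Let $A^+$ and $A^-$ denote the block matrices with $A$ in the upper right and lower left corner respectively. The transfer matrix of a slice is

$$T(V)=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}=e^{(E-V)^+}J.$$

*The semigroup generated by the support is dense in $G$.* If $\|V-E\|<2$, then $T(V)$ is conjugate to a unitary matrix, so its inverse is a limit of its positive powers. By (A2), such $V$ form a subset of the support of positive Lebesgue measure. Their matrices therefore generate a closed subgroup $G_0$ contained in the closure of the semigroup.

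We have

$$T(V)T(V')^{-1}=e^{(V'-V)^+},\qquad T(V)^{-1}T(V')=e^{(V'-V)^-}.$$

By Steinhaus's theorem the differences $V'-V$ fill a neighbourhood of zero in $\mathcal V$. So $G_0$ contains $e^{v^\pm}$ for all $v\in\mathcal V$. Taking $v$ scalar shows that it contains the blockwise action of $SL_2(\mathbb R)$, including $J$. It then contains $e^{(E-V)^+}$ and, by conjugation with $\operatorname{diag}(a,a^{-1})$, the corresponding one-parameter subgroup.

The matrices $A$ for which $A^+$ lies in the Lie algebra of $G_0$ thus include $\mathcal V$ and $V^0$. They are closed under $\circ$, because $[[A^+,1^-],B^+]=(A\circ B)^+$. By (A1) they include all Hermitian matrices. Conjugation by $J$ gives all $A^-$, and these elements generate the Lie algebra $\mathfrak g$ of $G$. Hence $G_0=G$.

*Long products have a continuous density.* Let $M_m=T(V_m)\cdots T(V_1)$. The left-translated derivatives of $M_m$ with respect to $v_j$ span $\operatorname{Ad}(M_{j-1}^{-1})\mathcal V^-$. As $g$ ranges over the semigroup, the spaces $\operatorname{Ad}(g^{-1})\mathcal V^-$ span a nonzero ideal of the simple algebra $\mathfrak g$, hence all of it. A product whose differential is not onto can therefore be prolonged so as to increase its rank.

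So for some $m$ a maximal minor $\mathcal D$ of the differential is a nonzero polynomial in $v_1,\dots,v_m$. There is then $\theta>0$ with $\mathbb P(|\mathcal D|<\eta)\le C\eta^\theta$. Freeze the variables with respect to which this minor is not taken. Bézout's theorem bounds the number of nondegenerate preimages of a point, and a change of variables gives

$$\mathbb P(M_m\in\mathcal A)\le C\eta^\theta+C\eta^{-1}\operatorname{Haar}(\mathcal A).$$

Optimizing over $\eta$ shows that $M_m$ has a compactly supported density in $L^q$ for some $q>1$. By Young's inequality, a convolution power is in $L^2$, and the convolution square of that power is continuous.

*The density is positive on $K$.* For large $m$, let $O_m$ be the open set on which the density of $M_m$ is positive. Multiplication on the right by an element of the support maps $O_m$ into $O_{m+1}$. Since the semigroup is dense, it meets $O_m^{-1}$, so some $O_{m'}$ contains the identity. We have $O_{jm'}\supset(O_{m'})^j$. As $G$ is connected, these sets eventually contain the compact set $K$. ∎

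## 7 Conclusion

We have proved that the longest proper delay times of a disordered wire obey the hard-edge law of the Laguerre ensemble, at any strength of disorder and without equivalence of the channels. The exponents and the conditional distribution depend only on $k$ and $\beta$. The microscopic model enters through the constants $c_i$, one for each resonance, and the contact does not enter at all.

The proof concerns the tails in a semi-infinite sample, with bounded disorder having a density. It does not cover white noise, discrete disorder, or wires in which some channel is evanescent for every admissible slice. Finite samples remain to be studied. Lemma 3 places the $k$ resonances at the depths $\log t/2\gamma_i$, $i>N-k$, which suggests that a wall will cut them off one at a time.
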